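\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}
\newenvironment{items}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Cb}{{\mathcal C}_b}
\newcommand{\LUC}{\mathcal{LUC}}
\newcommand{\gen}[1]{\operatorname{gp}(#1)}

\begin{document}
\title{Left amenability and topological left amenability \\ for locally compact semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

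\begin{abstract}
We prove that a locally compact semigroup need not be topologically left amenable even if it is amenable as a discrete semigroup. More generally, only the obvious implications hold between six standard notions of left amenability for such semigroups.
\end{abstract}

\section*{Introduction}

In \cite{Day1}, M.\ M.\ Day developed the theory of invariant means on discrete semigroups. For a locally compact semigroup $S$, there are two choices to be made. The mean may live on the left uniformly continuous functions, on all bounded, continuous functions, or on the dual of the measure algebra $M(S)$. It may also be required to be invariant just under the points of $S$, or under all probability measures; in the second case, it is called topologically invariant. By the work of H.\ Reiter, A.\ Hulanicki, and I.\ Namioka (\cite{Rei}, \cite{Hul}, \cite{Nam}; see \cite{Pat} for an exposition), all these choices lead to the same notion if $S$ is a group. Their proofs depend on Haar measure, which a semigroup usually lacks.

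In \cite{Won}, J.\ C.\ S.\ Wong studied those $S$ for which $M(S)^\ast$ has a topologically left invariant mean. Such semigroups are called topologically left amenable, and a good part of the theory of amenable groups extends to them (\cite{Day2}, \cite{Day3}, \cite{WR}). In the terminology of A.\ T.-M.\ Lau (\cite{Lau}; see also \cite{LZ}), they are the semigroups for which the Banach algebra $M(S)$ is left amenable. Q.\ Huang's thesis \cite{Hua} answers several old questions in this area, among them one of Day's about a stronger, uniform version of the condition.

Does the existence of a left invariant mean already force $S$ to be topologically left amenable? It does for groups and for discrete, compact, or commutative semigroups. For means on $M(S)^\ast$, A.\ Ghaffari (\cite{Gha}) obtained a positive answer whenever there is a probability measure $\nu$ such that $s \mapsto \delta_s \ast \nu$ is norm continuous. In general, the problem has remained open. It is recorded as such by C.\ Bandyopadhyay (\cite{Ban}) in the setting of semihypergroups, a class that contains the locally compact semigroups.

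We show that the answer is negative, even if $S$ is amenable as a discrete semigroup and a topologically invariant mean is only sought on the bounded, continuous functions. Our examples are closed subsemigroups of $G \times \Z$, which we call cones. We determine exactly for which locally compact groups $G$ all cones are topologically left amenable: $G$ has to be amenable as a discrete group and must have an open, abelian subgroup (Theorem \ref{groupthm}). In particular, every connected, solvable, non-abelian Lie group produces a counterexample. Two further constructions then decide all remaining implications between the notions mentioned above (Theorem \ref{mainthm}).

\section{Invariant and topologically invariant means}

We begin by fixing our terminology. A \emph{locally compact semigroup} is a locally compact Hausdorff space $S$ with a jointly continuous, associative multiplication. Many authors only ask for separate continuity; our examples apply to their setting as well.

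We write $M(S)$ for the convolution algebra of complex, regular Borel measures on $S$, and $P(S)$ for the probability measures in it. A measure $\mu \in P(S)$ is \emph{carried} by a Borel set $E$ if $\mu(E) = 1$. The dual $M(S)^\ast$ is a right $M(S)$-module through
\[
  \langle \nu, f \cdot \mu \rangle := \langle \mu \ast \nu, f \rangle \qquad (\mu, \nu \in M(S), \, f \in M(S)^\ast).
\]
Each bounded Borel function defines an element of $M(S)^\ast$ by integration. In this way, the space $\Cb(S)$ of bounded, continuous functions becomes a submodule, and
\[
  (f \cdot \mu)(x) = \int_S f(sx) \, d\mu(s) \qquad (f \in \Cb(S), \, \mu \in M(S), \, x \in S).
\]
We also write $(f \cdot \delta_s)(x) := f(sx)$ for $f \in \ell^\infty(S)$, and we let
\[
  \LUC(S) := \{ f \in \Cb(S) : \text{$s \mapsto f \cdot \delta_s$ is norm continuous} \}.
\]

A \emph{mean} on any of these spaces is a functional $m$ with $\| m \| = m(1) = 1$. It is \emph{invariant under} $\mu$ if $m(f \cdot \mu) = m(f)$ for all $f$. It is \emph{left invariant} if it is invariant under all point masses, and \emph{topologically left invariant} if it is invariant under all of $P(S)$.

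\begin{definition} \label{sixdef}
A locally compact semigroup $S$ is said to have property
\begin{itemize}
\item[(D)] if $\ell^\infty(S)$ has a left invariant mean,
\item[(M)] if $M(S)^\ast$ has a left invariant mean,
\item[(C)] if $\Cb(S)$ has a left invariant mean,
\item[(U)] if $\LUC(S)$ has a left invariant mean,
\item[(TM)] if $M(S)^\ast$ has a topologically left invariant mean,
\item[(TC)] if $\Cb(S)$ has a topologically left invariant mean.
\end{itemize}
Semigroups with (TM) are called \emph{topologically left amenable}.
\end{definition}

\begin{remark}
There is no need for a property (TU). For $f \in \LUC(S)$, the function $f \cdot \mu$ is the Bochner integral of the translates $f \cdot \delta_s$, so that a left invariant mean on $\LUC(S)$ is topologically left invariant.
\end{remark}

The following implications are obvious:
\begin{equation} \label{diagram}
\begin{array}{ccccccc}
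 & & \text{(TM)} & \Longrightarrow & \text{(TC)} & & \\
 & & \Downarrow & & \Downarrow & & \\
 \text{(D)} & \Longrightarrow & \text{(M)} & \Longrightarrow & \text{(C)} & \Longrightarrow & \text{(U)}.
\end{array}
\end{equation}
For (D) $\Longrightarrow$ (M), compose a mean on $\ell^\infty(S)$ with the restriction map $M(S)^\ast \to \ell^1(S)^\ast$. The other horizontal arrows are obtained by restricting means to subspaces.

We shall construct means with the help of a standard observation (compare \cite{Day1} and \cite{Won}):

\begin{lemma} \label{netlem}
Let $S$ be a locally compact semigroup. Suppose that, for each finite set $\mathcal F \subset P(S)$ and each $\epsilon > 0$, there is $\rho \in P(S)$ with
\begin{equation} \label{reiter}
  \| \mu \ast \rho - \rho \| < \epsilon \qquad (\mu \in \mathcal F).
\end{equation}
Then $S$ has {\rm (TM)}. If the hypothesis only holds for finite sets $\mathcal F$ of point masses, then $S$ has {\rm (M)}, and it has {\rm (D)} if, moreover, $\rho$ can be chosen with finite support.
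\end{lemma}

\begin{proof}
The measures $\rho$ form a net indexed by the pairs $(\mathcal F, \epsilon)$. Any $w^\ast$-cluster point of this net in $M(S)^{\ast\ast}$, or in $\ell^\infty(S)^\ast$ in the last case, is a mean as required.
\end{proof}

\begin{remark}
The left hand side of (\ref{reiter}) is a convex, $1$-Lipschitz function of $\mu$. It is therefore enough to take $\mathcal F$ from a set whose convex hull is norm dense. We shall use this freely.
\end{remark}

\section{Cones over locally compact groups}

Throughout this section, $G$ is a locally compact group. For $X \subset G$, we denote by $\gen{X}$ the subgroup generated algebraically by $X$. It is $\sigma$-compact if $X$ is compact, but it need not be closed.

\begin{definition}
Let $K \subset G$ be compact such that $e \in K = K^{-1}$, and let $K^0 := \{ e \}$. Then
\[
  S(K) := \{ (g,n) \in G \times \Z : n \geq 0, \, g \in K^n \}
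\]
is called a \emph{cone over $G$}.
\end{definition}

A cone is a closed submonoid of $G \times \Z$, and thus a cancellative, locally compact monoid. It is the disjoint union of its compact, open subsets $K^n \times \{ n \}$, and the sets $K^n$ increase to $\gen{K}$. We shall express its amenability properties in terms of this subgroup.

\begin{definition}
Let $H$ be a $\sigma$-compact subgroup of $G$, and let $P(H)$ consist of those measures in $P(G)$ that are carried by $H$. We say that $H$ has \emph{property} (R) if, for each finite set $\mathcal F \subset P(H)$ and each $\epsilon > 0$, there is $\rho \in P(H)$ satisfying (\ref{reiter}). If this is only demanded for finite sets of point masses in $P(H)$, we speak of \emph{property} (R$_0$).
\end{definition}

\begin{proposition} \label{coneprop}
Let $S = S(K)$ be a cone over $G$, and let $H := \gen{K}$. Then:
\begin{items}
\item $S$ has {\rm (TM)} $\Longleftrightarrow$ $S$ has {\rm (TC)} $\Longleftrightarrow$ $H$ has {\rm (R)}.
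\item $S$ has {\rm (M)} $\Longleftrightarrow$ $S$ has {\rm (C)} $\Longleftrightarrow$ $H$ has {\rm (R$_0$)}.
\item $S$ has {\rm (D)} $\Longleftrightarrow$ $H$ is amenable as a discrete group.
\end{items}
\end{proposition}

\begin{proof}
Note first that each measure in $P(H)$ is the norm limit of its normalized restrictions to the sets $K^n$.

(i) Suppose that $H$ has (R). The measures $\mu \otimes \delta_n$, with $n \geq 0$ and $\mu$ carried by $K^n$, have a norm dense convex hull in $P(S)$. Let $\mu_j \otimes \delta_{n_j}$, $j = 1, \ldots, k$, be such measures, and let $\epsilon > 0$. Choose $\rho \in P(H)$ with $\| \mu_j \ast \rho - \rho \| < \epsilon$ for all $j$. We may suppose that $\rho$ is carried by some $K^N$. Let $u_L$ be the uniform distribution on $\{ N, \ldots, N+L-1 \}$. Then $\rho \otimes u_L \in P(S)$, and
\[
  \| (\mu_j \otimes \delta_{n_j}) \ast (\rho \otimes u_L) - \rho \otimes u_L \| \leq \| \mu_j \ast \rho - \rho \| + \frac{2 n_j}{L} < \epsilon
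\]
for large $L$. By Lemma \ref{netlem}, $S$ has (TM), and thus (TC).

Suppose now that $H$ fails (R). Then there are $\epsilon > 0$, $r \in \N$, and probability measures $\mu_1, \ldots, \mu_k$ carried by $K^r$ such that
\begin{equation} \label{failure}
  \sum_{j=1}^k \| \mu_j \ast \rho - \rho \| > \epsilon \qquad (\rho \in P(H)).
\end{equation}
Fix $n \geq 0$, and consider the following convex subsets of $\mathcal C(K^n, \R)$:
\[
  W := \Big\{ \sum_{j=1}^k (f_j \cdot \mu_j - f_j) |_{K^n} : f_j \in \mathcal C_0(G,\R), \, \| f_j \|_\infty \leq 1 \Big\},
  \qquad O := \{ \phi : \min \phi > \epsilon \}.
\]
We claim that they meet. Otherwise, since $O$ is open, the Hahn--Banach theorem provides a non-zero, real measure $\rho$ on $K^n$ with $\int w \, d\rho \leq \int \phi \, d\rho$ for all $w \in W$ and $\phi \in O$. As $O$ is stable under the addition of non-negative functions, $\rho$ is positive, and we may suppose that $\rho \in P(H)$. Taking the supremum over $W$ and the infimum over $O$, we obtain $\sum_j \| \mu_j \ast \rho - \rho \| \leq \epsilon$, which contradicts (\ref{failure}).

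For each $n \geq 0$, there are thus $f_{1,n}, \ldots, f_{k,n}$ in the unit ball of $\mathcal C_0(G,\R)$ such that $\sum_j (f_{j,n} \cdot \mu_j - f_{j,n}) > \epsilon$ on $K^n$. Define $F_j \in \Cb(S)$ by letting $F_j(g,n) := f_{j,n-r}(g)$ for $n \geq r$ and $F_j(g,n) := 0$ for $n < r$. For all $(g,n) \in S$, we have
\[
  \sum_{j=1}^k \big( F_j \cdot (\mu_j \otimes \delta_r) - F_j \cdot \delta_{(e,r)} \big)(g,n) = \sum_{j=1}^k (f_{j,n} \cdot \mu_j - f_{j,n})(g) > \epsilon.
\]
Hence, no mean on $\Cb(S)$ is invariant under $\delta_{(e,r)}$ and all of the measures $\mu_j \otimes \delta_r$, so that $S$ fails (TC).

(ii) Repeat the proof of (i) with point masses $\mu_1, \ldots, \mu_k$.

(iii) If $S$ has (D), then so does its homomorphic image $H$. Conversely, if $H$ is amenable as a discrete group, the first part of the proof of (i) applies to point masses $\mu_j$, with $\rho$ the uniform distribution on a F{\o}lner set. In this case, $\rho \otimes u_L$ has finite support.
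\end{proof}

\section{Groups without an open, abelian subgroup}

Our next aim is to find subgroups that fail (R). It is a classical device of commutative harmonic analysis to produce mutually singular convolution products from continuous measures on independent Cantor sets (\cite{HK}). We need a non-commutative kind of independence, which allows us to recover the first factor of a product. It comes from the following lemma.

\begin{lemma} \label{thinlem}
Let $G$ be a locally compact group without an open, abelian subgroup, let $k \geq 0$, and let $\phi, \psi \colon G \times G^k \to G$ be continuous. Then the closed set
\[
  R_{\phi,\psi} := \{ (x,y,z) \in G \times G \times G^k : x \, \phi(y,z) = y \, \psi(x,z) \}
\]
has empty interior.
\end{lemma}

\begin{proof}
Assume otherwise. Then there are $z \in G^k$ and non-empty, open sets $U, V \subset G$ with $U \times V \times \{ z \} \subset R_{\phi,\psi}$. For $x \in U$ and $y \in V$, let
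\[
  F(x,y) := x \, \phi(y,z) = y \, \psi(x,z).
\]
Fix $x_0 \in U$ and $y_0 \in V$. The two expressions for $F$ yield
\[
  F(x,y) = x x_0^{-1} F(x_0,y) \quad\text{and}\quad F(x,y) = y y_0^{-1} F(x,y_0) \qquad (x \in U, \, y \in V).
\]
Applying these identities in either order, we obtain
\[
  (x x_0^{-1})(y y_0^{-1}) F(x_0,y_0) = F(x,y) = (y y_0^{-1})(x x_0^{-1}) F(x_0,y_0).
\]
Any two elements of the neighbourhood $U x_0^{-1} \cap V y_0^{-1}$ of $e$ therefore commute. This neighbourhood generates an open, abelian subgroup, which is a contradiction.
\end{proof}

We combine this with a theorem of J.\ Mycielski (\cite{Myc}; see \cite[Theorem 19.1]{Kec}): \emph{If $X$ is a non-empty Polish space without isolated points, and if $R_i \subset X^{n_i}$ is meagre for each $i \in \N$, then there is a Cantor set $C \subset X$ such that no $R_i$ contains a tuple of pairwise distinct points of $C$.}

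\begin{proposition} \label{cantorprop}
Let $G$ be a second countable, locally compact group without an open, abelian subgroup, and let $U \subset G$ be non-empty and open. Then there are a Cantor set $C \subset U$, probability measures $\mu_0$ and $\mu_1$ carried by $C$, and disjoint, $\sigma$-compact sets $E_0, E_1 \subset G$ such that
\[
  (\mu_0 \ast \rho)(E_0) = (\mu_1 \ast \rho)(E_1) = 1 \qquad (\rho \in P(\gen{C})).
\]
\end{proposition}

\begin{proof}
Since $\{ e \}$ is not open, $U$ is a Polish space without isolated points. Let $k$ range over the non-negative integers, and let $\phi$ and $\psi$ range over the maps defined by group words in $k+1$ variables. By Lemma \ref{thinlem}, the countably many sets $R_{\phi,\psi} \cap U^{k+2}$ are nowhere dense. Let $C \subset U$ be the Cantor set provided by Mycielski's theorem.

We claim that the cosets
\[
  L_x := x \, \gen{C \setminus \{ x \}} \qquad (x \in C)
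\]
are pairwise disjoint. Assume that $xh = yh'$ with $x \neq y$, $h \in \gen{C \setminus \{ x \}}$, and $h' \in \gen{C \setminus \{ y \}}$. Then there are distinct points $z_1, \ldots, z_k \in C \setminus \{ x,y \}$ such that $h$ is a word in $y, z_1, \ldots, z_k$ and $h'$ is a word in $x, z_1, \ldots, z_k$. Thus $(x,y,z_1, \ldots, z_k)$ lies in one of the sets $R_{\phi,\psi}$, contrary to the choice of $C$.

Split $C$ into two non-empty, relatively clopen sets $C_0$ and $C_1$. For $j = 0,1$, let $\mu_j$ be a probability measure without atoms carried by $C_j$, and let $E_j := \bigcup_{x \in C_j} L_x$. By the claim, $E_0 \cap E_1 = \emptyset$. Since a word involves only finitely many letters, we have
\[
  E_j = \bigcup_B B \, \gen{C \setminus B},
\]
where $B$ ranges over the countably many clopen subsets of $C_j$. Hence, $E_j$ is $\sigma$-compact.

Let $h \in \gen{C}$, and write $h$ as a word in finitely many points of $C$. For each $x \in C_j$ other than these, we have $xh \in L_x \subset E_j$. As $\mu_j$ has no atoms, $\mu_j(E_j h^{-1}) = 1$. Fubini's theorem now gives
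\[
  (\mu_j \ast \rho)(E_j) = \int_G \mu_j(E_j h^{-1}) \, d\rho(h) = 1 \qquad (\rho \in P(\gen{C})). \qedhere
\]
\end{proof}

\begin{remark}
The right ideals of $P(\gen{C})$ generated by $\mu_0$ and $\mu_1$ are thus at distance $2$. That such a gap obstructs topological amenability is known; see \cite{WR}, where a criterion of W.\ R.\ Emerson is extended from groups to semigroups.
\end{remark}

The next lemma serves to remove the countability hypothesis.

\begin{lemma} \label{quotlem}
Let $G$ be a locally compact group without an open, abelian subgroup. Then there are an open subgroup $G_0$ of $G$ and a compact, normal subgroup $N$ of $G_0$ such that $G_0/N$ is second countable and has no open, abelian subgroup.
\end{lemma}

\begin{proof}
Let $V$ be a compact neighbourhood of $e$, and let $G_0 := \gen{V}$. Let $\mathcal N$ be the set of compact, normal subgroups of $G_0$ with second countable quotient; equivalently, these are the compact, normal $G_\delta$-subgroups. Then $\mathcal N$ is closed under countable intersections. By the Kakutani--Kodaira theorem (\cite[(8.7)]{HR}), each neighbourhood of $e$ contains a member of $\mathcal N$.

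Assume that $G_0/N$ has an open, abelian subgroup for each $N \in \mathcal N$. Choose an open subgroup $A_N \supset N$ of $G_0$ such that $A_N/N$ is abelian and such that the number $k(N)$ of left cosets of $A_N$ meeting $V$ is minimal. This number is finite because $V$ is compact. If $N' \subset N$, then $A_{N'} N$ is a competitor for $A_N$, so that $k(N) \leq k(N')$. Since $\mathcal N$ is closed under countable intersections, the numbers $k(N)$ are bounded, say by $k$.

Let $\mathcal U$ be an ultrafilter on $\mathcal N$ containing all the sets $\{ N' \in \mathcal N : N' \subset N \}$, and let
\[
  A := \{ g \in G_0 : \{ N \in \mathcal N : g \in A_N \} \in \mathcal U \}.
\]
Then $A$ is a subgroup. The commutator of two of its elements lies in every $N \in \mathcal N$, so that $A$ is abelian. Let $v_0, \ldots, v_k \in V$. For each $N$, there are $i < j$ with $v_i^{-1} v_j \in A_N$. One such pair occurs for a set of $N$ belonging to $\mathcal U$, and for this pair, $v_i^{-1} v_j \in A$. Hence, $V$ is covered by at most $k$ left cosets of $A$. The closure of $A$ therefore has an interior point, and it is an open, abelian subgroup of $G$. This is a contradiction.
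\end{proof}

\begin{corollary} \label{badcor}
Let $G$ be a locally compact group without an open, abelian subgroup. Then there is a cone over $G$ that fails {\rm (TC)}.
\end{corollary}

\begin{proof}
Let $G_0$ and $N$ be as in Lemma \ref{quotlem}, and let $q \colon G_0 \to G_0/N$ be the quotient map. Choose $C$, $\mu_0$, and $\mu_1$ for $G_0/N$ as in Proposition \ref{cantorprop}. Then $K := q^{-1}(C \cup C^{-1} \cup \{ e \})$ is compact and symmetric, and there are probability measures $\tilde\mu_j$ carried by $K$ with $q_\ast \tilde\mu_j = \mu_j$. For $\rho \in P(\gen{K})$, we have $q_\ast \rho \in P(\gen{C})$, and thus
\[
  \| \tilde\mu_0 \ast \rho - \tilde\mu_1 \ast \rho \| \geq \| \mu_0 \ast q_\ast \rho - \mu_1 \ast q_\ast \rho \| = 2.
\]
So, $\gen{K}$ fails (R), and $S(K)$ fails (TC) by Proposition \ref{coneprop}(i).
\end{proof}

\section{Groups with an open, abelian subgroup}

We now show that, in the presence of an open, abelian subgroup, amenability as a discrete group does imply (R).

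\begin{lemma} \label{extlem}
Let $H$ be a $\sigma$-compact subgroup of a locally compact group $G$. Then $H$ has {\rm (R)} in each of the following cases:
\begin{items}
\item $H$ is abelian.
\item There is an open subgroup $O$ of $G$ such that $L := H \cap O$ is normal in $H$ and has {\rm (R)}, and such that the discrete group $H/L$ is amenable.
\end{items}
\end{lemma}

\begin{proof}
(i) Given $\mu_1, \ldots, \mu_k \in P(H)$ and $n \in \N$, let $\rho_j := \frac{1}{n} \sum_{i=1}^n \mu_j^{\ast i}$ and $\rho := \rho_1 \ast \cdots \ast \rho_k$. All these measures commute, so that $\| \mu_j \ast \rho - \rho \| \leq 2/n$.

(ii) Since $O$ is closed, $L$ is $\sigma$-compact. By regularity, each measure in $P(H)$ is a countable convex combination of measures carried by single cosets of $L$. It is thus enough to consider $\mu_1, \ldots, \mu_k$ such that $\mu_j$ is carried by $g_j L$ with $g_j \in H$.

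Let $\epsilon > 0$. Choosing representatives of a F{\o}lner set in $H/L$, we obtain a non-empty, finite set $F \subset H$, subsets $F_j \subset F$ with $|F \setminus F_j| \leq \epsilon |F|$, and permutations $\pi_j$ of $F$ such that $g_j t L = \pi_j(t) L$ for $t \in F_j$. For such $t$, we have
\[
  \nu_{j,t} := \delta_{\pi_j(t)^{-1}} \ast \mu_j \ast \delta_t \in P(L).
\]
Choose $\sigma \in P(L)$ with $\| \nu_{j,t} \ast \sigma - \sigma \| < \epsilon$ for all $j$ and all $t \in F_j$, and let $\rho := |F|^{-1} \sum_{t \in F} \delta_t \ast \sigma$. Then
\[
  \| \mu_j \ast \rho - \rho \| \leq \frac{1}{|F|} \sum_{t \in F} \| \mu_j \ast \delta_t \ast \sigma - \delta_{\pi_j(t)} \ast \sigma \| \leq \epsilon + 2 \frac{|F \setminus F_j|}{|F|} \leq 3 \epsilon. \qedhere
\]
\end{proof}

An open, abelian subgroup need not be normal. To get around this, we use the set of all elements with open centralizer, called the quasi-centre in \cite{BM}.

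\begin{proposition} \label{goodprop}
Let $G$ be a locally compact group with an open, abelian subgroup $A$, and let $H$ be a $\sigma$-compact subgroup of $G$ that is amenable as a discrete group. Then $H$ has {\rm (R)}.
\end{proposition}

\begin{proof}
The quasi-centre $Q$ of $G$ is a normal subgroup. It contains $A$ and is therefore open. By Lemma \ref{extlem}(ii), it is sufficient to show that $H \cap Q$ has (R).

Let $\mu_1, \ldots, \mu_k \in P(H \cap Q)$; we may suppose that they have compact support. Then there are $g_1, \ldots, g_l \in Q$ such that all $\mu_j$ are carried by the open subgroup $O := \gen{A \cup \{ g_1, \ldots, g_l \}}$ of $Q$. Let $Z$ consist of those elements of $A$ that commute with $g_1, \ldots, g_l$. Then $Z$ is open and central in $O$. By Lemma \ref{extlem}(i), $H \cap Z$ has (R). Since $(H \cap O)/(H \cap Z)$ is amenable, Lemma \ref{extlem}(ii) shows that $H \cap O$ has (R). For each $\epsilon > 0$, we thus find $\rho \in P(H \cap O) \subset P(H \cap Q)$ with $\| \mu_j \ast \rho - \rho \| < \epsilon$ for all $j$.
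\end{proof}

\section{Invariant means on $\LUC(S)$ and on $\Cb(S)$}

Two more examples are needed to complete our discussion of (\ref{diagram}). The first one is again a cone. It uses finite sets that are invariant up to a small perturbation, as in the F{\o}lner criterion of F.\ M.\ Schneider and A.\ Thom (\cite{ST}).

\begin{proposition} \label{ucprop}
There is a cone over a compact, metrizable group that has {\rm (U)}, but not {\rm (C)}.
\end{proposition}

\begin{proof}
Let $\mathbb F_2$ be the free group on $a$ and $b$, and let $X := \{ a^{\pm 1}, b^{\pm 1} \}$. Being residually finite, $\mathbb F_2$ is a dense subgroup of its profinite completion $G$, which is metrizable. Let $(N_k)_{k=1}^\infty$ be a decreasing sequence of open, normal subgroups of $G$ that form a neighbourhood base at $e$, and let $T_k \subset \mathbb F_2$ be a transversal for the finite group $G/N_k$. For $x \in X$ and $t \in T_k$, write
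\[
  x t = c_k(x,t) \, \pi_{k,x}(t),
\]
where $c_k(x,t) \in \mathbb F_2 \cap N_k$ and $\pi_{k,x}$ is a permutation of $T_k$. Let
\[
  K := \{ e \} \cup X \cup \{ c_k(x,t)^{\pm 1} : k \in \N, \, x \in X, \, t \in T_k \}.
\]
Each $N_k$ contains all but finitely many points of $K$, so that $K$ is compact. The group $\gen{K} = \mathbb F_2$ is countable, whence $P(\gen{K}) \subset \ell^1(\mathbb F_2)$. Since $\mathbb F_2$ is not amenable, it fails (R$_0$). By Proposition \ref{coneprop}(ii), $S := S(K)$ fails (C).

Choose $n_k$ with $T_k \subset K^{n_k}$, and let $\rho_k$ be the uniform distribution on $T_k \times \{ n_k, \ldots, n_k + k - 1 \} \subset S$. Let $m$ be a $w^\ast$-cluster point of $(\rho_k)_{k=1}^\infty$ in $\LUC(S)^\ast$. Since $\| \delta_{(e,1)} \ast \rho_k - \rho_k \| \leq 2/k$, the mean $m$ is invariant under $\delta_{(e,1)}$. Let $x \in X$ and $f \in \LUC(S)$. From $(x,1)(t,n) = (c_k(x,t),1)(\pi_{k,x}(t),n)$, we obtain
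\[
  \Big| \int_S (f \cdot \delta_{(x,1)} - f \cdot \delta_{(e,1)}) \, d\rho_k \Big| \leq \sup_{c \in K \cap N_k} \| f \cdot \delta_{(c,1)} - f \cdot \delta_{(e,1)} \|_\infty \to 0.
\]
Hence, $m$ is invariant under the points of the semigroup $S_0$ generated by $(X \cup \{ e \}) \times \{ 1 \}$. For any $(g,n) \in S$, there is $l \in \N$ with $(g,n+l) \in S_0$, and therefore
\[
  m(f \cdot \delta_{(g,n)}) = m((f \cdot \delta_{(g,n)}) \cdot \delta_{(e,l)}) = m(f \cdot \delta_{(g,n+l)}) = m(f).
\]
Thus $S$ has (U).
\end{proof}

By Proposition \ref{coneprop}, a cone cannot tell $\Cb(S)$ from $M(S)^\ast$. For that purpose, we use an endomorphism whose range is dense, but not closed.

\begin{proposition} \label{cmprop}
There is a cancellative, second countable, locally compact monoid that has {\rm (TC)}, but not {\rm (M)}.
\end{proposition}

\begin{proof}
Let $\T := \R/\Z$, let $\Z^{(\N)}$ be the discrete group of finitely supported integer sequences, and let $A := \T^\N \times \Z^{(\N)}$. Fix $\theta \in \T$ of infinite order, and define
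\[
  \sigma \colon A \to A, \quad (t_1, t_2, \ldots ; n_1, n_2, \ldots) \mapsto (n_1 \theta, t_1, t_2, \ldots ; n_2, n_3, \ldots).
\]
This is a continuous, injective endomorphism that is not onto. Let $S := A \times \{ 0, 1, 2, \ldots \}$ with the product
\[
  (u,k)(v,l) := (u + \sigma^k v, k+l).
\]
Then $S$ is a cancellative, second countable, locally compact monoid.

Let $u \in A \setminus \sigma(A)$, and let $\chi$ be the indicator function of the $\sigma$-compact set $(0,1)S$. Since $(0,1)S$ and $(u,1)S$ are disjoint, we have $\chi \cdot \delta_{(0,1)} = 1$ and $\chi \cdot \delta_{(u,1)} = 0$ in $M(S)^\ast$. Hence, $S$ fails (M).

To prove (TC), we first construct a suitable mean on $\Cb(A)$. For $f \in \Cb(A)$ and $n \in \Z^{(\N)}$, let $\bar f(n) := \int_{\T^\N} f(t;n) \, dt$, where $dt$ is normalized Haar measure. Fix an invariant mean $\beta$ on $\ell^\infty(\Z)$, and let
\[
  m_N(f) := \beta_{n_N} \cdots \beta_{n_2} \beta_{n_1} \, \bar f(n_1, \ldots, n_N, 0, 0, \ldots) \qquad (N \in \N).
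\]
The subscripts indicate the variable in which $\beta$ is applied, and $n_1$ is averaged first.

For $\mu \in P(A)$, we have
\[
  \overline{f \cdot \mu}(n) = \sum_{p \in \Z^{(\N)}} \mu(\T^\N \times \{ p \}) \, \bar f(n+p),
\]
with uniform convergence in $n$. As the iterated mean is translation invariant on $\Z^N$, it follows that
\begin{equation} \label{inv1}
  | m_N(f \cdot \mu) - m_N(f) | \leq 2 \| f \|_\infty \, \mu\big(A \setminus (\T^\N \times \Z^N)\big) \to 0 \qquad (N \to \infty).
\end{equation}

Next, fix $n_2, n_3, \ldots$. Then $\overline{f \circ \sigma}(n_1, n_2, \ldots) = \phi(n_1 \theta)$, where
\[
  \phi(s) := \int_{\T^\N} f(s, t_1, t_2, \ldots ; n_2, n_3, \ldots) \, dt \qquad (s \in \T)
\]
is continuous. The functional $\psi \mapsto \beta_n \, \psi(n \theta)$ is a mean on $\mathcal C(\T)$ that is invariant under a dense subgroup, so it is the Haar integral. Averaging over $n_1$ therefore gives $\bar f(n_2, n_3, \ldots)$, and we conclude that
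\begin{equation} \label{inv2}
  m_{N+1}(f \circ \sigma) = m_N(f) \qquad (N \in \N).
\end{equation}

Let $m$ be a $w^\ast$-cluster point of the sequence $\big( \frac{1}{N}(m_1 + \cdots + m_N) \big)_{N=1}^\infty$. By (\ref{inv1}) and (\ref{inv2}),
\[
  m(f \cdot \mu) = m(f) = m(f \circ \sigma) \qquad (f \in \Cb(A), \, \mu \in P(A)).
\]
For $F \in \Cb(S)$, let $F_l := F(\cdot, l)$, and define $\tilde m(F) := \operatorname{LIM}_l m(F_l)$, where $\operatorname{LIM}$ is a Banach limit. If $\mu \in P(A)$ and $k \geq 0$, then
\[
  (F \cdot (\mu \otimes \delta_k))_l = (F_{k+l} \cdot \mu) \circ \sigma^k,
\]
so that $\tilde m(F \cdot (\mu \otimes \delta_k)) = \operatorname{LIM}_l m(F_{k+l}) = \tilde m(F)$. Each element of $P(S)$ is a countable convex combination of such measures $\mu \otimes \delta_k$. Hence, $\tilde m$ is topologically left invariant.
\end{proof}

\section{Left amenability versus topological left amenability}

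We can now compare the two kinds of invariance, first for cones and then in general.

\begin{theorem} \label{groupthm}
Let $G$ be a locally compact group. Then the following are equivalent:
\begin{items}
\item Every cone over $G$ is topologically left amenable.
\item Every cone over $G$ has {\rm (TC)}.
\item $G$ is amenable as a discrete group and has an open, abelian subgroup.
\end{items}
On the other hand, every cone over $G$ has {\rm (D)} if and only if $G$ is amenable as a discrete group.
\end{theorem}

\begin{proof}
A discrete group is amenable if and only if its finitely generated subgroups are, and then all of its subgroups are amenable. The last assertion thus follows from Proposition \ref{coneprop}(iii).

(i) $\Longrightarrow$ (ii) is contained in (\ref{diagram}).

(ii) $\Longrightarrow$ (iii): By Corollary \ref{badcor}, $G$ has an open, abelian subgroup. If $K$ is finite, then $S(K)$ is discrete, so that (TC) implies (D) for $S(K)$. By Proposition \ref{coneprop}(iii), all finitely generated subgroups of $G$ are amenable as discrete groups, and hence so is $G$.

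(iii) $\Longrightarrow$ (i): For each cone $S(K)$ over $G$, the group $\gen{K}$ has (R) by Proposition \ref{goodprop}. Now apply Proposition \ref{coneprop}(i).
\end{proof}

\begin{corollary} \label{maincor}
Let $G$ be a locally compact group that is amenable as a discrete group and has no open, abelian subgroup. Then $G \times \Z$ has a closed submonoid $S$ that is left amenable as a discrete semigroup, but such that $\Cb(S)$ has no topologically left invariant mean. In particular, $S$ is not topologically left amenable.
\end{corollary}

\begin{examples} \leavevmode
\begin{enumerate}
\item Corollary \ref{maincor} applies to each connected, solvable, non-abelian Lie group.
\item It also applies to the compact, locally finite group $F^\N$, where $F$ is any finite, non-abelian group.
\item The real Heisenberg group $G$ itself contains a closed subsemigroup with (D), but without (TM). Apply Proposition \ref{cantorprop} to the set $U$ of matrices in $G$ whose $(1,2)$-entry exceeds $1$, and let $S := \bigcup_{n \geq 1} C^n$. This entry exceeds $n$ on $C^n$, so that $S$ is closed. Since $xy$ and $yx$ differ by a central element, we have $xy^2x = yx^2y$, and any two right ideals of $S$ meet. A subsemigroup of an amenable, discrete group with this property is left amenable (\cite[Chapter 1]{Pat}), so that $S$ has (D). The indicator function $\chi$ of $E_0 \cap S$ satisfies $\chi \cdot \mu_0 = 1$ and $\chi \cdot \mu_1 = 0$ in $M(S)^\ast$, so that $S$ fails (TM).
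\end{enumerate}
\end{examples}

\begin{theorem} \label{mainthm}
One of the six properties in Definition {\rm \ref{sixdef}} implies another for all locally compact semigroups if and only if this follows from {\rm (\ref{diagram})}. The same is true within the class of cancellative, second countable, locally compact monoids.
\end{theorem}

\begin{proof}
The following implications fail within the smaller class:
\begin{itemize}
\item (D) $\Longrightarrow$ (TC), by Corollary \ref{maincor} applied to the Heisenberg group;
\item (U) $\Longrightarrow$ (C), by Proposition \ref{ucprop};
\item (TC) $\Longrightarrow$ (M), by Proposition \ref{cmprop};
\item (TM) $\Longrightarrow$ (D), as is well known: the compact group $\mathrm{SO}(3)$ has (TM) because of its Haar measure, but it contains $\mathbb F_2$.
\end{itemize}
Each implication that does not follow from (\ref{diagram}) would, together with (\ref{diagram}), yield one of these four. Indeed, if (U) implied any other property, it would imply (C). If (D), (M), or (C) implied (TM) or (TC), then (D) would imply (TC). If (TC) or (C) implied (D), (M), or (TM), then (TC) would imply (M). Finally, if (TM) or (M) implied (D), then (TM) would imply (D).
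\end{proof}

\begin{remark}
For $S$ as in Corollary \ref{maincor}, the algebra $\ell^1(S)$ is left amenable in the sense of \cite{Lau} and is $w^\ast$-dense in $M(S)$, and yet $M(S)$ is not left amenable. Since $S$ is a semihypergroup, the question recorded in \cite{Ban} has a negative answer as well.
\end{remark}

\end{document}
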